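\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{parskip}

\title{Superheavy Skeleta without Smoothing Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{set}[prop]{Setting}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
We give a short proof of Gathercole's superheaviness theorem for complements of singular divisors in monotone symplectic manifolds \cite{Ga}. Superheaviness always refers to the fundamental class, over any ground field.

That theorem gives non-displaceability for Lagrangians whose Floer cohomology is difficult even to define. Here is a typical consequence.

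\begin{thm}[{\cite[Theorem 1.1]{Ga}}]
\label{Klein}
Give each factor of $\mathbb{CP}^1\times\mathbb{CP}^1$ the Fubini--Study form of area $1$. In homogeneous coordinates $[x_i:y_i]$ with $|x_i|^2+|y_i|^2=1$, put $p_i=|y_i|^2-\frac12$ and $\theta_i=\arg(\overline{x}_iy_i)$. Then the Lagrangian Klein bottle $K=\{p_1=2p_2,\ 2\theta_1+\theta_2=0\}$ is superheavy.
\end{thm}

The general statement concerns a closed symplectic manifold $(M^{2n},\omega)$ with $[\omega]=2\kappa c_1(TM)$, $\kappa>0$, and a stratified symplectic subvariety $D$ with a system of commuting Hamiltonians $r_v$, of weights $w_v$. A primitive $\theta$ of $\omega$ on $M\setminus D$ determines a skeleton $L$ and an action $\kappa\lambda_v>0$ for each $r_v$. If $\theta$ is adapted, it also determines a continuous Liouville coordinate $\rho^0:M\to[0,1]$, equal to $0$ on $L$ and to $1$ on $D$. These terms are defined in Section \ref{s2}. Put
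\begin{equation}
\sigma_{crit}=\max\left(0,\max_v\frac{\lambda_v-2w_v}{\lambda_v}\right).
\end{equation}

\begin{thm}
\label{main}
\leavevmode
\begin{enumerate}
\item If $\theta$ is adapted, then $K_{crit}=\{\rho^0\leq\sigma_{crit}\}$ is superheavy.
\item If $\theta$ is weakly adapted and $\lambda_v\leq 2w_v$ for all $v$, then $L$ is superheavy.
\end{enumerate}
In both cases the set $S$ in question satisfies $c([M],H)\leq\sup_SH+2n\kappa$ for every smooth $H:M\to\mathbb{R}$.
\end{thm}

Parts 1 and 2 are the main theorem of \cite{Ga} (Proposition 5.14 and Corollary 5.15). There, Part 2 is stated for adapted primitives. The weaker hypothesis and the explicit bound are by-products of our proof.

\subsection{Key Idea}
The proof in \cite{Ga} rests on a family of smoothings $\rho^R$ of $\rho^0$. Each must be homogeneous under the Liouville flow and, near $D$, a function of the $r_v$. Much of the work goes into meeting both demands with one function. We show that two separate functions will do.

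To a Hamiltonian $G$ we attach a function $m_G$, its \emph{drift}. On a capped $1$-periodic orbit it is the area of the cap minus $\kappa$ times the mean index. A continuity argument (Proposition \ref{sweep}) shows that a superheavy sublevel set of $G$ stays superheavy as it shrinks across levels of positive drift, whatever $G$ does at higher levels. For example, the height function $G:S^2\to[0,1]$ on a sphere of area $1$ has drift $G-\frac12$, so the whole sphere can be shrunk to the lower hemisphere.

We shrink $M$ in two stages.
\begin{enumerate}
\item We first use a bump function $F$ around $D$, built from the $r_v$ by adding one explicit term for each stratum. This construction does not involve $\theta$. The drift of $F$ is positive where $F>0$, so we obtain a superheavy set inside a Liouville domain $W\subset M\setminus D$, bounded by a level set of $F$.
\item We then use the ordinary Liouville coordinate $\rho$ of $W$, which we never have to extend smoothly towards $D$. Its drift is at least $\rho-\sigma$, with $\sigma$ as close to $\sigma_{crit}$ as we wish.
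\end{enumerate}

The drift is the time average of a single one-form on the bundle of Lagrangian planes, so Stokes' theorem computes it. This replaces the construction of caps and the separate action and index estimates of \cite{Ga}.

\subsection{Background}
Entov and Polterovich \cite{EP} introduced superheavy sets, and the method of bounding spectral invariants by a combination of action and index which does not depend on the cap. For normal crossings divisors, Borman, Sheridan and Varolgunes \cite{BSV} identified the threshold $\sigma_{crit}$, constructed the smoothings $\rho^R$, and proved that $K_{crit}$ is $SH$-full. Gathercole \cite{Ga} extended their construction to stratified subvarieties, and combined it with the method of \cite{EP} to obtain superheaviness. The sequel \cite{Ga2} computes areas and mean indices by linearity over isotropic torus orbits, as we do in Lemma \ref{torus}, but keeps the hypersurfaces and caps of \cite{Ga}.

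Our other tools also have precedents. The level sets of $F$ are variants of the hypersurfaces in \cite{BSV,Ga}, which are cut out by sums of functions of the $r_v$. The one-form defining the drift comes from Py's construction of a quasimorphism on monotone manifolds \cite{Py}. The continuity argument is of the kind used by Seyfaddini for spectral killers \cite{Sey}, and by Ishikawa \cite{Ish} to prove superheaviness of complements of convex domains; see also Tanny \cite{Tan}. Our contribution is the two-stage argument, which makes the smoothing family unnecessary, together with the recursive formula for $F$.

No result of \cite{BSV,Ga,Ga2} is used below. From Floer theory we take only the three standard properties listed in Section \ref{spectral}.

\subsection{Outline}
In Section \ref{s2} we recall the definitions and construct $F$. In Section \ref{s3} we define the drift and compute it for $F$. In Section \ref{s4} we prove Theorem \ref{main}, and in Section \ref{s5} we illustrate it by deducing Theorem \ref{Klein}. The other examples in \cite{Ga} are likewise obtained there by checking the hypotheses of Theorem \ref{main}, and we do not repeat them. The Appendix checks that $\rho^0$ is continuous, as its definition in \cite{Ga} presupposes.

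\section{Systems of Commuting Hamiltonians}
\label{s2}

Throughout, $(M,\omega)$ is closed and connected, of dimension $2n$, and $[\omega]=2\kappa c_1(TM)$ in $H^2(M;\mathbb{R})$ with $\kappa>0$. The flow $\phi_H^t$ of a Hamiltonian $H$ is generated by the vector field with $\iota_{X_H}\omega=-dH$. Thus $\pi|z|^2$ generates $z\mapsto e^{2\pi it}z$ on $\mathbb{C}$.

\subsection{Strata and Circle Actions}

\begin{defn}[Stratified Symplectic Subvariety]
This is a union $D\subset M$ of disjoint symplectic submanifolds $\mathring{D}_v$ of positive codimension, indexed by a finite poset $V$, in which $\mathring{D}_v$ has closure $D_v=\bigcup_{u\leq v}\mathring{D}_u$. We write $X=M\setminus D$.
\end{defn}

\begin{defn}[System of Commuting Hamiltonians]
This consists of smooth functions $r_v:U_v\to[0,\infty)$, on neighbourhoods $U_v$ of the strata $\mathring{D}_v$, such that
\begin{itemize}
\item $r_v$ generates an $\mathbb{R}/\mathbb{Z}$-action on $U_v$ with fixed set $r_v^{-1}(0)=U_v\cap D_v$;
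\item if $u<v$, then $\{r_u,r_v\}=0$ near $N\cap\mathring{D}_v$, for some neighbourhood $N$ of $\mathring{D}_u$.
\end{itemize}
The \emph{weight} $w_v\geq1$ is the sum of the weights of the action on $T_xM$, for $x\in\mathring{D}_v$. As in \cite{Ga}, it is taken to be independent of $x$, which is automatic for connected strata.
\end{defn}

In \cite{Ga} the actions are also required to preserve the higher strata. We will not need this.

The points whose orbits lie in a given open neighbourhood of $\mathring{D}_v$ form an open invariant neighbourhood. So we may take $U_v$ open and as small as we like, and discard any components which miss $\mathring{D}_v$. Since $\mathring{D}_u$ is disjoint from the closed set $D_v$ unless $u\leq v$, we may also arrange that, for all $u,v\in V$,
\begin{equation}
\label{small}
r_v^{-1}(0)=\mathring{D}_v,\qquad \{r_u,r_v\}=0\ \text{ near }U_u\cap\mathring{D}_v.
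\end{equation}
We always choose the $U_v$ in this way.

\subsection{Adapted Primitives}
Let $\theta$ be a primitive of $\omega|_X$. Let $Z$ be its Liouville vector field, with the sign $\iota_Z\omega=\theta$, so that its flow $\psi^t$ expands $\omega$. Then $\theta(X_H)=dH(Z)$ for every $H$. The \emph{skeleton} $L$ consists of the points whose forward trajectories stay in a compact subset of $X$.

\begin{defn}[Adapted and Weakly Adapted Primitives]
Let $\kappa_v=\kappa\lambda_v$ be positive numbers. We call $\theta$ \emph{adapted}, with \emph{actions} $\kappa_v$, if the $U_v$ can be chosen so that $dr_v(Z)=r_v-\kappa_v$ on $U_v\cap X$. We call it \emph{weakly adapted} if they can be chosen so that
\begin{equation}
\label{weak}
dr_v(Z)<0\ \text{ on }U_v\cap X,\qquad \int_\gamma\theta=r_v(\gamma)-\kappa_v
\end{equation}
for every orbit $\gamma:\mathbb{R}/\mathbb{Z}\to U_v\cap X$ of $r_v$.
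\end{defn}

Adapted primitives are weakly adapted, because $\theta(X_{r_v})=dr_v(Z)$. For adapted $\theta$, we denote by $\rho^0:M\to[0,1]$ the continuous function with $\rho^0|_D=1$ and $\rho^0\circ\psi^t=e^t\rho^0$ (see Lemma \ref{rho0}).

\subsection{Construction of $F$}
Let $g(t)=e^{-1/t}$ for $t>0$ and $g(t)=0$ for $t\leq0$. Both $g$ and $g'$ take values in $[0,1)$, and are positive exactly when $t>0$.

\begin{lem}
\label{bump}
There are smooth functions $F,\nu_v:M\to[0,\infty)$, with $\operatorname{supp}\nu_v\subset U_v$ and $F|_D>0$, such that at every $x\in M$, writing $I(x)=\{v\mid\nu_v(x)>0\}$:
\begin{enumerate}
\item $dF=-\sum_v\nu_v\,dr_v$, and $F>0$ if and only if $I(x)\neq\emptyset$;
\item each $d\nu_u$ is a linear combination of the $dr_v$ with $v\in I(x)$;
\item $\{r_u,r_v\}=0$ for $u,v\in I(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with all the functions equal to zero. We treat the strata one at a time, in an order extending that of $V$, making $F$ positive on each while keeping Properties 1--3.

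Let $v$ be the next vertex. Since $F>0$ on the strata below it, the set $C=\mathring{D}_v\cap\{F=0\}$ is compact. By \eqref{small}, it has an open neighbourhood $B$, with $\overline{B}\subset U_v$, such that $\{r_u,r_v\}=0$ on $B\cap\operatorname{supp}\nu_u$ for every earlier $u$. The functions $F$ and $r_v$ have no common zero on $\partial B$, so $\max(F,r_v)>\epsilon$ there for some $\epsilon>0$. On $B$, put
\begin{equation}
\begin{split}
F^{new}&=F+g(\epsilon-F)\,g(\epsilon-r_v),\\
\nu_v^{new}&=g(\epsilon-F)\,g'(\epsilon-r_v),\\
\nu_u^{new}&=\bigl(1-g'(\epsilon-F)\,g(\epsilon-r_v)\bigr)\nu_u\qquad(u\neq v),
\end{split}
\end{equation}
and change nothing elsewhere. The changes vanish near $\partial B$, so the new functions are smooth. Also $F^{new}\geq F$, and $F^{new}>0$ on $C$, hence on $\mathring{D}_v$.

Outside $B\cap\{F<\epsilon,\ r_v<\epsilon\}$, the functions and their differentials are unchanged. Inside this set, $I(x)$ gains the element $v$ and loses none. There Property 1 follows by differentiating, Property 2 holds because the new functions are functions of $F$, $r_v$ and the $\nu_u$, and Property 3 holds by the choice of $B$.
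\end{proof}

\section{Drift}
\label{s3}

\subsection{Area and Index as a One-form}
On the Lagrangian Grassmannian $LGr$ of $\mathbb{C}^n$, define $\vartheta:LGr\to\mathbb{R}/\mathbb{Z}$ by $e^{2\pi i\vartheta(A\mathbb{R}^n)}=(\det A)^2$ for $A\in U(n)$. Let $\Phi_t=A_tP_t$ be the polar decomposition of a path in $Sp(2n)$ starting at the identity, and let $\Lambda\in LGr$. Since $P_t$ is positive definite, $P_t\Lambda$ stays transverse to $i\Lambda$. Hence the total change of $\vartheta(\Phi_t\Lambda)$ is within $n/2$ of the number of turns made by $(\det A_t)^2$. In particular, its long-time average rate of change does not depend on $\Lambda$.

When $\Phi_t$, $t\geq0$, is the linearised flow along a $1$-periodic orbit, trivialised using a capping disc $\hat\gamma$, this rate is the usual \emph{mean index} $\Delta(\hat\gamma)$ \cite{SZ,BG}. The rotation $e^{2\pi it}$ of $\mathbb{C}$ has mean index $2$.

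Let $\mathcal{L}\to M$ be the bundle of Lagrangian subspaces of $TM$. We regard forms on $M$ also as forms on $\mathcal{L}$. Fix a compatible almost-complex structure, and let $E$ be the unit circle bundle of $(\det_{\mathbb{C}}TM)^{\otimes2}$. Its real Chern class is $[\omega]/\kappa$. It therefore has a connection form $\alpha$, of integral $1$ on the fibres, with $d\alpha=-\omega/\kappa$. Define $\det^2:\mathcal{L}\to E$ by sending a plane with orthonormal basis $e_1,\dots,e_n$ to $(e_1\wedge\dots\wedge e_n)^{\otimes2}$, and put
\begin{equation}
\beta=-\kappa\,({\det}^2)^*\alpha\in\Omega^1(\mathcal{L}),\qquad\text{so that}\quad d\beta=\omega.
\end{equation}
Given $f:N\to M$ and a unitary trivialisation of $f^*TM$, the pullback of $\beta$ to $f^*\mathcal{L}=N\times LGr$ has the form
\begin{equation}
\label{triv}
\beta_0-\kappa\,d\vartheta,\qquad\text{where }\beta_0\in\Omega^1(N),\quad d\beta_0=f^*\omega.
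\end{equation}

\begin{defn}[Drift]
The \emph{mean} of a one-form $\eta$ along a path $\Lambda_t$, $t\geq0$, is $\liminf_{T\to\infty}\frac1T\int_0^T\eta(\dot\Lambda_t)\,dt$. A \emph{lifted trajectory} of a Hamiltonian $H$ from $x$ is a path $\Lambda_t=d\phi_H^t(\Lambda)$ with $\Lambda\in\mathcal{L}_x$. The \emph{drift} $m_H(x)$ is the mean of $\beta$ along such a path.
\end{defn}

Taking $f$ in \eqref{triv} to be the trajectory of $x$ shows that $m_H(x)$ is independent of $\Lambda$. If $x$ lies on a $1$-periodic orbit with cap $\hat\gamma$, taking $f=\hat\gamma$ gives
\begin{equation}
\label{capped}
m_H(x)=\int_{\hat\gamma}\omega-\kappa\Delta(\hat\gamma).
\end{equation}

\subsection{Chain Rule}
Let $\tilde{X}_H$ be the vector field on $\mathcal{L}$ generating the lifted trajectories. It is linear in $H$. Note that $dH$ vanishes on $\Lambda\in\mathcal{L}_x$ exactly when $X_H(x)\in\Lambda$.

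\begin{lem}
\label{chain}
Suppose that $dH=\sum_ja_j\,df_j$ near $x$, and that for each $j$ one of $da_j$, $df_j$ vanishes on $\Lambda\in\mathcal{L}_x$. Then $\tilde{X}_H(\Lambda)=\sum_ja_j(x)\tilde{X}_{f_j}(\Lambda)$.
\end{lem}

\begin{proof}
The Hamiltonian vector field of $H-\sum_ja_j(x)f_j$ is $\sum_j(a_j-a_j(x))X_{f_j}$. It vanishes at $x$, and its linearisation $\xi\mapsto\sum_jda_j(\xi)X_{f_j}(x)$ maps $\Lambda$ into $\Lambda$. So its flow fixes $\Lambda$.
\end{proof}

\begin{cor}
\label{reparam}
\leavevmode
\begin{enumerate}
\item If $h'\geq0$, then $m_{h\circ G}=h'(G)\,m_G$.
\item Two Hamiltonians with a common regular level set $Y$ have the same lifted trajectories through planes tangent to $Y$, up to reparametrisation.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{chain} to the planes on which $dG$ vanishes, a family preserved by the flow of $G$. In Part 1, use $d(h\circ G)=h'(G)\,dG$. In Part 2, subtract constants so that the Hamiltonians are $G$ and $aG$ near $Y=\{G=0\}$, and use $d(aG)=a\,dG+G\,da$.
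\end{proof}

\subsection{Drift of $F$}

\begin{lem}
\label{circle}
On $U_v$ we have $m_{r_v}=r_v-2\kappa w_v$.
\end{lem}

\begin{proof}
Let $\overline\beta$ be the average of $\beta$ under the lifted circle action. It is an invariant primitive of $\omega$, and $m_{r_v}=\overline\beta(\tilde{X}_{r_v})$. By Cartan's formula, $dm_{r_v}=-\iota_{X_{r_v}}\omega=dr_v$. Every component of $U_v$ contains a point of $\mathring{D}_v$. There the constant cap has area $0$ and mean index $2w_v$, so $m_{r_v}=-2\kappa w_v$ by \eqref{capped}.
\end{proof}

\begin{lem}
\label{torus}
The function $F$ of Lemma \ref{bump} has drift
\begin{equation}
\label{driftF}
m_F=\sum_v\nu_v(2\kappa w_v-r_v).
\end{equation}
If \eqref{weak} holds and $F(x)<\min_DF$, then the mean of $\theta$ along $\phi_F^t(x)$ is the value at $x$ of
\begin{equation}
\label{Theta}
\Theta=\sum_v\nu_v(\kappa_v-r_v).
\end{equation}
Both means are genuine limits.
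\end{lem}

\begin{proof}
Fix $x$, and put $I=I(x)$ and $O=\bigcap_{v\in I}\{\nu_v>0\}$. By Lemma \ref{bump}, the vector fields $X_{r_v}$, $v\in I$, commute on $O$, and preserve $F$ and all the $\nu_u$ there. In particular their flows cannot leave $O$, so they define an action of the torus $\mathbb{T}=(\mathbb{R}/\mathbb{Z})^I$ on $O$, with isotropic orbits.

Choose $\Lambda\in\mathcal{L}_x$ containing the tangent space to the orbit of $x$. On every plane in $\mathbb{T}\cdot\Lambda$, the forms $dr_v$ with $v\in I$ vanish. So do the forms $d\nu_v$ with $v\notin I$, since these $\nu_v$ attain their minimum along $\mathbb{T}\cdot x$. By Lemma \ref{chain}, the lifted trajectory of $F$ through $\Lambda$ is the image of the straight line $t\mapsto(-t\nu_v(x))_{v\in I}$ under the orbit map $\mathbb{T}\to\mathcal{L}$.

As $\mathbb{T}\cdot x$ is isotropic, $\beta$ pulls back to a closed form on $\mathbb{T}$. This is an exact form plus a constant form whose coefficients are the periods, and the periods are $r_v(x)-2\kappa w_v$ by Lemma \ref{circle}. The exact form has mean zero, which gives \eqref{driftF}. If $F(x)<\min_DF$, then $\mathbb{T}\cdot x\subset X$. The same argument then applies to $\theta$, whose periods are $r_v(x)-\kappa_v$.
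\end{proof}

\section{Superheavy Sets}
\label{s4}

\subsection{Spectral Invariants}
\label{spectral}
Let $H:M\to\mathbb{R}$ be smooth. A $1$-periodic orbit $\gamma$ with cap $\hat\gamma$ has action $H(\gamma)-\int_{\hat\gamma}\omega$, and $Spec(H)$ denotes the set of all actions. We use the following standard properties of the spectral invariant $c(H)=c([M],H)$.
\begin{itemize}
\item[(S1)] $c(0)=0$, and $c(H)-c(H')\leq\max(H-H')$.
\item[(S2)] $Spec(H)$ has measure zero.
\item[(S3)] $c(H)$ is the action of a capped orbit with $|\Delta(\hat\gamma)|\leq2n$.
\end{itemize}
For (S1) and (S2) see \cite{Oh}, and for (S3) see \cite[Definition 3.1 and the discussion after it]{GG}. For a non-degenerate Hamiltonian, (S3) holds because orbits in the degree of $[M]$ have Conley--Zehnder index of absolute value $n$, and the mean index is within $n$ of this index. The general case follows by taking limits.

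By \eqref{capped}, a point $x$ on the orbit in (S3) satisfies
\begin{equation}
\label{carrier}
c(H)\leq H(x)-m_H(x)+2n\kappa.
\end{equation}

Following \cite{EP}, put $\zeta(H)=\lim_{\ell\to\infty}c(\ell H)/\ell$, and call $S\subset M$ \emph{superheavy} if $\zeta(H)\leq\sup_SH$ for all $H$. By (S1), $M$ is superheavy. So is any $S$ for which
\begin{equation}
\label{bound}
c(H)\leq\sup_SH+2n\kappa\quad\text{for all }H,
\end{equation}
as one sees by applying this to $\ell H$. By compactness, \eqref{bound} passes to the intersection of a nested family of closed sets.

\subsection{Shrinking a Superheavy Set}

\begin{prop}
\label{sweep}
Let $G:M\to\mathbb{R}$ be continuous and let $a<b$. Suppose that $G$ is smooth near $G^{-1}[a,b]$, and that $m_G\geq\epsilon$ on $G^{-1}[a,b]$ for some $\epsilon>0$. If $\{G<b\}$ contains a compact superheavy set $S$, then $\{G\leq a\}$ satisfies \eqref{bound}, and so is superheavy.
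\end{prop}

\begin{proof}
Choose $a<a'<b'<b$ with $S\subset\{G\leq a'\}$. Let $h$ be a smooth non-decreasing function, constant on $[b,\infty)$, with $h(\tau)=e^{\tau/\epsilon}g(\tau-a)$ for $\tau\leq b'$. Then $h$ vanishes exactly on $(-\infty,a]$, and $h\leq\epsilon h'$ on $(-\infty,b']$. Let $k$ be a smooth non-decreasing function equal to $-1$ on $(-\infty,a']$ and to $0$ on $[b',\infty)$. Fix $\ell>0$, and consider the smooth Hamiltonians
\begin{equation}
H_t=\ell\,h(G)+t\,k(G),\qquad t\geq0.
\end{equation}

The function $G$ is constant along the orbit of $H_t$ given by (S3). If $G>b'$ there, then $H_t=H_0$ near the orbit, so $c(H_t)\in Spec(H_0)$. If $a\leq G\leq b'$ there, then Corollary \ref{reparam} gives $m_{H_t}\geq\epsilon\ell h'(G)\geq H_t$. If $G<a$ there, then $m_{H_t}=0\geq H_t$. In the last two cases $c(H_t)\leq2n\kappa$, by \eqref{carrier}. Hence
\begin{equation}
c(H_t)\in(-\infty,2n\kappa]\cup Spec(H_0)\quad\text{for all }t\geq0.
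\end{equation}

By (S1), $c(H_t)$ is continuous in $t$ and is at most $\ell\max h+c(t\,k(G))$. Since $S$ is superheavy, $\zeta(k(G))\leq-1$, so $c(H_t)\to-\infty$ as $t\to\infty$. If $c(H_0)>2n\kappa$, the intermediate value theorem would therefore put an interval inside $Spec(H_0)$, contrary to (S2). Thus $c(\ell\,h(G))\leq2n\kappa$ for every $\ell>0$.

Now let $H$ be arbitrary and let $A>\sup_{\{G\leq a\}}H$. The function $h(G)$ is positive on the compact set $\{H\geq A\}$, so $H\leq A+\ell\,h(G)$ for large $\ell$. By (S1), $c(H)\leq A+2n\kappa$.
\end{proof}

\subsection{Main Theorem}

\begin{set}
\label{setting}
Let $\theta$ be weakly adapted. Fix $\sigma\in(\sigma_{crit},1)$; if $\sigma_{crit}=0$, we also allow $\sigma=0$. Choose the $U_v$ so small that \eqref{weak} holds and
\begin{equation}
\label{sigma}
2\kappa w_v-r_v\geq(1-\sigma)(\kappa_v-r_v)>0\quad\text{on }U_v.
\end{equation}
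This is possible for $\sigma>\sigma_{crit}$ because both inequalities are strict at $r_v=0$. For $\sigma=0$, the first inequality just says that $\lambda_v\leq2w_v$.

Take $F$ from Lemma \ref{bump}, choose $\delta>0$ with $2\delta<\min_DF$, and put
\begin{equation}
W=\{F\leq2\delta\}\subset X,\qquad Y=\{F=2\delta\}.
\end{equation}
On $Y$ we have $dF(Z)=-\sum_v\nu_v\,dr_v(Z)>0$, so $W$ is a Liouville domain with boundary $Y$. Define $\rho(\psi^{-s}(y))=e^{-s}$ for $y\in Y$ and $s\geq0$, and set $\rho=0$ on the rest of $W$ and $\rho=1$ outside $W$. Then $\rho$ is continuous, and on $\{0<\rho<1\}$ it is smooth, with $d\rho(Z)=\rho$.
\end{set}

\begin{lem}
\label{liouville}
In Setting \ref{setting}, $m_\rho\geq\rho-\sigma$ on $\{0<\rho<1\}$.
\end{lem}

\begin{proof}
Let $x=\psi^{-s}(y)$ with $y\in Y$ and $s>0$. Take a lifted trajectory $\Lambda_t$ of $F$ from $y$, through planes tangent to $Y$, and put $\Lambda'_t=d\psi^{-s}(\Lambda_t)$. By Lemma \ref{torus}, the means of $\beta$ and $\theta$ along $\Lambda_t$ are $m_F(y)$ and $\Theta(y)$. By \eqref{sigma}, they satisfy $m_F(y)\geq(1-\sigma)\Theta(y)>0$.

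Since $\psi^{-s}$ scales $\theta$ by $e^{-s}=\rho(x)$, the mean of $\theta$ along $\Lambda'_t$ is $\rho(x)\Theta(y)$. The form $\beta-\theta$ is closed on $\mathcal{L}|_X$, so its mean along $\Lambda'_t$ is still $m_F(y)-\Theta(y)$. To see this, apply Stokes' theorem to the map $(\tau,t)\mapsto d\psi^{-\tau}(\Lambda_t)$ on $[0,s]\times[0,T]$. The sides $t=0$ and $t=T$ contribute amounts bounded independently of $T$, because $\mathcal{L}|_Y$ is compact.

The path $\Lambda'_t$ is a lifted trajectory of $e^{-s}F\circ\psi^s$. This function and $\rho$ share the regular level set $\psi^{-s}(Y)$, and both increase along $Z$ there. By Corollary \ref{reparam}, $\Lambda'_t$ is a positive reparametrisation of a lifted trajectory of $\rho$. Reparametrising does not change the limiting ratio of the integrals of $\beta$ and $\theta$, and $\theta(X_\rho)=\rho$. Therefore
\begin{equation}
\frac{m_\rho(x)}{\rho(x)}=\frac{\rho(x)\Theta(y)+m_F(y)-\Theta(y)}{\rho(x)\Theta(y)}\geq\frac{\rho(x)-\sigma}{\rho(x)},
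\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work in Setting \ref{setting} and apply Proposition \ref{sweep} twice.

By \eqref{driftF} and \eqref{sigma}, $m_F$ is continuous and positive on the compact set $\{F\geq\delta\}$. Taking $G=F$, $a=\delta$, $b>\max F$ and $S=M$, we find that $\{F\leq\delta\}$ is superheavy.

This compact set lies in the interior of $W$, hence in $\{\rho<b\}$ for all $b<1$ close enough to $1$. By Lemma \ref{liouville}, we may now take $G=\rho$, $S=\{F\leq\delta\}$ and any $a\in(\sigma,1)$. Letting $a$ decrease to $\sigma$, we conclude that $\{\rho\leq\sigma\}$ satisfies \eqref{bound}.

For Part 2, take $\sigma=0$. Forward Liouville trajectories from $\{\rho=0\}$ stay in $W$, so $\{\rho=0\}\subset L$.

For Part 1, take $\sigma\in(\sigma_{crit},1)$. Since $\rho^0\leq1$ on $W$,
\begin{equation}
\{\rho\leq\sigma\}=\psi^{\log\sigma}(W)\subset\{\rho^0\leq\sigma\}.
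\end{equation}
So the nested closed sets $\{\rho^0\leq\sigma\}$ all satisfy \eqref{bound}, and hence so does their intersection $K_{crit}$.
\end{proof}

\section{Example}
\label{s5}
\subsection{The Klein Bottle}
Part 2 of Theorem \ref{main} lets us use a K\"ahler primitive without first modifying it.

\begin{proof}[Proof of Theorem \ref{Klein}]
Here $\kappa=\frac14$. Put
\begin{equation}
s=x_2y_2(x_1^2x_2+y_1^2y_2)^2\in\Gamma(\mathcal{O}(4,4)),\qquad\theta=-\frac1{8\pi}d^c\log\|s\|,
\end{equation}
using the Fubini--Study norm and the convention $d^c\log|z|=d\arg z$. Up to exchanging $x_2$ and $y_2$, this is the section chosen in \cite{Ga}. On the complement $X$ of $D=s^{-1}(0)$ we have $d\theta=\omega$ and $Z=-\frac1{8\pi}\nabla\log\|s\|$.

The circle action generated by $\mu=p_1-2p_2$ preserves $\theta$, so $d\mu(Z)-\mu$ is constant by Cartan's formula. Exchanging $x_i$ with $y_i$ for both $i$ preserves $\theta$ and negates $\mu$. Hence $d\mu(Z)=\mu$.

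The divisor consists of three smooth invariant curves, of multiplicities $1$, $1$ and $2$, which meet only at the two points where $\mu=\pm\frac32$. Take as strata these two points and their complements in the three curves. At the points, use $r_v=\frac32\mp\mu$. Then $w_v=1+2=3$ and $dr_v(Z)=r_v-\frac32$, so $\lambda_v=6=2w_v$.

For each curve, the equivariant symplectic neighbourhood theorem gives a Hamiltonian $r_v$ which rotates the normal discs with weight $1$ and commutes with $\mu$. Near a point of the stratum, $\log\|s\|-\lambda\log|z|$ is smooth, where $z$ is a local holomorphic equation of the curve and $\lambda$ is its multiplicity. So $Z=-\frac{\lambda}{8\pi}\xi/|\xi|^2+O(1)$, where $\xi$ is the normal displacement from the curve. As $r_v$ has a non-degenerate minimum in the normal direction, $dr_v(Z)<0$ near the stratum. The quantity $r_v(\gamma)-\int_\gamma\theta$ is constant by Stokes' theorem, and tends to $\lambda/4$ as the orbit $\gamma$ shrinks. Thus $\lambda_v=\lambda\leq2w_v$, and $L$ is superheavy by Theorem \ref{main}.

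It remains to show that $L\subset K$. Since $d\mu(Z)=\mu$ and $\mu$ is bounded, $L$ lies in the $Z$-invariant set $\{\mu=0\}$. On this set, with $\tau=p_1^2\in[0,\frac14]$ and $\varphi=2\theta_1+\theta_2$,
\begin{equation}
\begin{split}
2\|s\|&=\left(\tfrac14+2\tau\right)\sqrt{1-\tau}+\left(\tfrac14-\tau\right)(1-\tau)\cos\varphi,\\
2\,\partial_\tau\|s\|&=\left(\tfrac54-2\tau\right)\left(\frac{3}{2\sqrt{1-\tau}}-\cos\varphi\right)>0.
\end{split}
\end{equation}
The points of $\{\mu=0\}$ outside $K$ are those with $\tau<\frac14$ and $\cos\varphi<1$. The metric is diagonal in the coordinates $(p_1,\theta_1,\theta_2)$, so neither $\tau$ nor $\cos\varphi$ increases along the trajectory of such a point. The only critical points of $\|s\|$ at which it could accumulate have $\tau=0$ and $\varphi=\pi$, and these lie on $D$. A gradient trajectory confined to a compact subset of $X$ must accumulate at a critical point in $X$. So the point is not in $L$.
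\end{proof}

\section{Appendix}
\subsection{Continuity of $\rho^0$}

\begin{lem}
\label{rho0}
If $\theta$ is adapted, there is a unique continuous function $\rho^0$ on $M$ with $\rho^0|_D=1$ and $\rho^0\circ\psi^t=e^t\rho^0$. It takes values in $[0,1]$.
\end{lem}

\begin{proof}
Let $T(x)\in(0,\infty]$ be the forward lifetime of the Liouville trajectory of $x\in X$, and put $T=0$ on $D$. A trajectory of finite lifetime approaches $D$, so the only candidate is $\rho^0=e^{-T}$. We must show that it is continuous.

We claim that $T$ is arbitrarily small on sufficiently small neighbourhoods of $D$. Order the strata as in Lemma \ref{bump}, and suppose that $T<\epsilon$ on an open neighbourhood $N$ of those preceding $\mathring{D}_v$. Choose an open neighbourhood $B$ of the compact set $\mathring{D}_v\setminus N$, with $\overline{B}\subset U_v$. For small $\eta>0$, we have $r_v>\eta$ on $\partial B\setminus N$ and $\eta<\epsilon(\kappa_v-\eta)$. Along a trajectory starting in $B\cap\{r_v<\eta\}$, the function $r_v$ decreases at speed at least $\kappa_v-\eta$ while the trajectory remains in $B$. Within time $\epsilon$ the trajectory therefore either ends or reaches $\partial B$, necessarily at a point of $N$. So $T<2\epsilon$ on $N\cup(B\cap\{r_v<\eta\})$, and the claim follows by induction.

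This gives continuity at $D$. On $X$, the function $T$ is lower semicontinuous, because the domain of a flow is open. If $T(x)<\infty$, then at some time $t<T(x)$ the trajectory of $x$ lies in an open set on which $T<\epsilon$. So do the nearby trajectories, and hence $T<T(x)+\epsilon$ near $x$.
\end{proof}

\end{document}
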